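\documentclass[prl,aps,twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Hyperfine splitting as a measure of the quark-model core: optimal bounds for the near-threshold $D_s$ states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The coupled-channel Hamiltonian that joins the quark model to lattice QCD gives the $D^*_{s0}(2317)$ and $D_{s1}(2460)$ $c\bar s$ cores of $32\%$ and $52\%$, but misses their mass difference by $21$~MeV. We show that these two facts are linked. Two optimal inequalities bound the core probabilities by the amount by which this mass difference falls short of the $D^*$--$D$ splitting. They hold for arbitrary form factors and direct potentials, in finite and infinite volume, and they contain the spin-symmetry violation of the interaction explicitly. With the measured masses, the same bare masses and spin-symmetric interactions, the cores are below $3.5\%$ and $10.1\%$. We also determine how much symmetry violation a larger core requires.
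\end{abstract}

\maketitle

The constituent quark model~\cite{GI} accounts for the $S$-wave $c\bar s$ mesons, but it places the lowest scalar and axial-vector ones well above the observed $D^*_{s0}(2317)$~\cite{BaBar} and $D_{s1}(2460)$~\cite{CLEO}. These states lie about $45$~MeV below the $DK$ and $D^*K$ thresholds, so the bare $c\bar s$ core has to be coupled to two mesons. How much of the core survives in the physical states has been disputed for two decades (see the review~\cite{Review}).

Lattice QCD now provides finite-volume levels in both sectors~\cite{Lang,Bali,Guyton}. Fits to such levels give the scalar state a core probability $P(c\bar s)$ of about $30\%$~\cite{Torres,Albaladejo}, while an unquenched quark model gives about $67\%$~\cite{Ortega}. Weinberg's relation~\cite{Weinberg} and its extension~\cite{Li} favor a smaller core~\cite{Bali,Guyton}, but their range corrections are estimated rather than bounded. Yang \textit{et al.}~\cite{Yang} combined quark-model cores, quark-pair creation and vector-meson exchange in Hamiltonian effective field theory (HEFT). They found $P(c\bar s)=32.0\%$ for the $D^*_{s0}(2317)$ and $52.4\%$ for the $D_{s1}(2460)$ in a box of length $L=4.57$~fm. Their axial pole agrees with experiment, while the scalar one is $21$~MeV too heavy. The excess was attributed to discretization effects and was not expected to affect the conclusions. A recent extension with more channels still finds an excess of $13.8$~MeV~\cite{Update}.

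The measured masses contain a precise constraint. The $D_{s1}(2460)$--$D^*_{s0}(2317)$ splitting is $141.7(8)$~MeV, which agrees with the $D^{*0}$--$D^0$ splitting of $142.0$~MeV~\cite{PDG}. Guo, Hanhart and Mei\ss{}ner pointed out that this is natural for $D^{(*)}K$ molecules~\cite{GHM}. It also follows for compact states from chiral doubling~\cite{BEH}, and it has been examined at one loop~\cite{Mehen}. The dependence of a spin partner on the core content was studied in a contact model of the $X(3872)$~\cite{Cincioglu}. More generally, the slope of a mass with respect to a threshold is a familiar probe of composition~\cite{Chin,Cleven}. To our knowledge, the hyperfine splitting has not been turned into a bound valid for all form factors and potentials.

In this letter, we derive such bounds for both states and prove that they cannot be improved. They apply to every Hamiltonian of the HEFT form and need neither a fit nor a weak-binding expansion. They show that the excess found in Ref.~\cite{Yang} and the size of the core are tied together.

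We label the $0^+$ and $1^+$ sectors by $J=0,1$, at a fixed spin projection. The rest-frame Hamiltonians are
\begin{equation}
H_J=\hat m_J+T_J+g_J+v_J .
\label{eq:H}
\end{equation}
Here $\hat m_J$ is the mass matrix of the bare cores. The free energy of each $D^{(*)}K$ charge channel is $T_J=\omega_{D^{(*)}}(k)+\omega_K(k)$, with $\omega_i(k)=(m_i^2+k^2)^{1/2}$. The vertex $g_J$ couples the cores to two mesons, and $v_J$ is the direct two-meson potential. We require only that $g_J$ and $v_J$ be Hermitian, bounded and independent of energy. The $1^+$ sector may include the $D^*K$ $D$ wave and a core with light angular momentum $j=3/2$. In a cubic box, the two sectors are the $A_1^+$ and $T_1^+$ representations.

As in Ref.~\cite{Yang}, the weakly coupled decay channels are omitted. The two mesons are then the ground states $\psi_J$ of $H_J$, with masses $M_J$. We denote the gap between $M_J$ and the rest of the spectrum by $G_J$. The total core probability is $Z_J$, and we write
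\begin{equation}
X_J=1-Z_J,\qquad R_J=Z_J/X_J .
\end{equation}

The scalar state can be decomposed as
\begin{equation}
\psi_0=\sqrt{X_0}\,\chi+\sqrt{Z_0}\,b ,
\end{equation}
where $\chi$ and $b$ are normalized two-meson and core states. Recoupling the charm spin maps them into the $1^+$ sector. The image $\tilde\chi$ is the $S$-wave $D^*K$ state with the same momentum wave function as $\chi$, and $\tilde b$ is the $j=1/2$ partner of $b$. We define the bare masses and their shifts by
\begin{align}
&m_0=\langle b|\hat m_0|b\rangle,\qquad m_1=\langle\tilde b|\hat m_1|\tilde b\rangle,\nonumber\\
&a_J=m_J-M_J>0 .
\end{align}
If there are several radial cores, the $m_J$ are averages over the core wave function, and nothing below changes.

Any violation of heavy-quark spin symmetry in the interaction enters through just two numbers,
\begin{equation}
\lambda=\left|\frac{\langle\tilde b|g_1|\tilde\chi\rangle}{\langle b|g_0|\chi\rangle}\right|,\qquad
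w=\langle\tilde\chi|v_1|\tilde\chi\rangle-\langle\chi|v_0|\chi\rangle .
\label{eq:lw}
\end{equation}
Spin-symmetric interactions have $\lambda=1$ and $w=0$. The two sectors of Ref.~\cite{Yang} share the pair-creation strength and the vector-meson coupling, so they take these values in the heavy-quark limit.

The free energies are treated exactly. Let $\Delta$ be the largest $D^*$--$D$ splitting among the channels. Since
\begin{equation}
\omega_{D^*}(k)-\omega_D(k)=\frac{m_{D^*}^2-m_D^2}{\omega_{D^*}(k)+\omega_D(k)}\le\Delta ,
\label{eq:kin}
\end{equation}
we have $\langle\tilde\chi|T_1|\tilde\chi\rangle-\langle\chi|T_0|\chi\rangle=\Delta-\kappa$, with a recoil term $\kappa\ge0$. We introduce
\begin{align}
\delta&=\Delta-(M_1-M_0),\nonumber\\
d&=\delta+w-\kappa,\qquad A=\lambda^2a_0-a_1 .
\label{eq:def}
\end{align}
The deficit $\delta$ is measured. For $\lambda=1$, the quantity $A=(M_1-M_0)-(m_1-m_0)$ is the excess of the physical splitting over the bare one.

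Our main result is that, for $A>0$ and $d<G_1$,
\begin{equation}
R_0\le\frac{d}{A}\,\frac{a_1}{a_0},\qquad
R_1\le\frac{d}{A}\,\frac{G_1+A}{G_1-d}.
\label{eq:main}
\end{equation}
Both right-hand sides increase with $d$ and do not increase with $\lambda$ or $G_1$. One may therefore drop $\kappa$, and use an upper limit on $w$ and lower limits on $\lambda$ and $G_1$. No information on the range of the forces is needed.

To prove Eq.~\eqref{eq:main}, put $t=\sqrt{R_0}$ and project $(H_0-M_0)\psi_0=0$ on $b$ and on $\chi$. This gives
\begin{equation}
\langle b|g_0|\chi\rangle=-a_0t,\qquad
\langle\chi|T_0+v_0-M_0|\chi\rangle=a_0t^2 .
\label{eq:proj}
\end{equation}
The unknown vertex and potential are thus eliminated in favor of $t$. With a suitable phase of $\tilde b$, the matrix of $H_1-M_1$ in the orthonormal pair $(\tilde\chi,\tilde b)$ is
\begin{equation}
\begin{pmatrix}a_0t^2+d&-\lambda a_0t\\-\lambda a_0t&a_1\end{pmatrix}.
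\label{eq:mat}
\end{equation}
Since $M_1$ is the lowest energy of $H_1$, the determinant is non-negative:
\begin{equation}
a_1\,d\ge a_0\,A\,R_0 .
\label{eq:first}
\end{equation}
This is the first inequality of Eq.~\eqref{eq:main}.

For the second, take $\phi=\tilde\chi+s\tilde b$ with $s=t/\lambda$. Equation~\eqref{eq:mat} gives $\langle\phi|H_1-M_1|\phi\rangle=d-As^2$. As in Eckart's overlap bound~\cite{Eckart}, we use $H_1-M_1\ge G_1(1-|\psi_1\rangle\langle\psi_1|)$, which yields
\begin{equation}
G_1|\langle\psi_1|\phi\rangle|^2\ge N\equiv(G_1-d)+(G_1+A)s^2 .
\end{equation}
On the other hand, $|\langle\psi_1|\phi\rangle|\le\sqrt{X_1}+s\sqrt{Z_1}$. If $G_1-d$ and $G_1+A$ are positive, the Cauchy--Schwarz inequality gives
\begin{equation}
|\langle\psi_1|\phi\rangle|^2\le N\left(\frac{X_1}{G_1-d}+\frac{Z_1}{G_1+A}\right).
\end{equation}
The bracket is therefore at least $1/G_1$. With $X_1+Z_1=1$, this reads
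\begin{equation}
\frac{d\,X_1}{G_1-d}\ge\frac{A\,Z_1}{G_1+A},
\label{eq:second}
\end{equation}
which completes the proof. If $Z_0=0$, only the upper left entry of Eq.~\eqref{eq:mat} is needed, and the result holds for any $\lambda$. Mixing with the $j=3/2$ sector has not been neglected, and $Z_1$ counts both axial cores. Hamiltonians that attain or approach the two bounds are constructed in the Supplemental Material.

We now insert the measured masses $M_0=2317.8(5)$~MeV and $M_1=2459.5(6)$~MeV~\cite{PDG}, for which $\delta=0.3(8)$~MeV. The bare scalar mass of Ref.~\cite{Yang} is $m_0=2405.9$~MeV. Its bare axial states lie at $2511.5$ and $2537.8$~MeV, with a mixing amplitude of $0.13$ in the heavy-quark basis. Rounded upward, the $j=1/2$ diagonal element is $m_1=2512.0$~MeV. As no second axial bound state is observed, $G_1$ extends to the $D^{*0}K^+$ threshold at $2500.5$~MeV. For spin-symmetric interactions, the central values give $Z_0\le0.5\%$ and $Z_1\le1.6\%$.

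To allow for the experimental errors, we move the masses to $M_0=2318.5$~MeV and $M_1=2458.5$~MeV. This lowers the splitting by more than two standard deviations. In MeV, we then have $\delta=2.0$, $a_0=87.4$, $a_1=53.5$, $A=33.9$ and $G_1=42.0$. Equation~\eqref{eq:main} gives
\begin{equation}
Z_0\le3.5\%,\qquad Z_1\le10.1\% .
\label{eq:numbers}
\end{equation}
These limits lie below the probabilities of Ref.~\cite{Yang} by factors of nine and five. They hold for every choice of vertex, cutoff and direct potential.

Table~\ref{tab:bounds} shows the effect of relaxing each assumption. Adding $D_s^{(*)}\eta$ or other spin multiplets of channels only replaces $\Delta$ by the $D_s^*$--$D_s$ splitting (see the Supplemental Material). For $\lambda\ge1$, the absolute bare masses can also be eliminated, since $a_1/a_0<1$ and only their difference is needed.

\begin{table}[t]
\caption{Upper limits on $P(c\bar s)$ in percent from Eq.~\eqref{eq:main}, rounded upward, for $M_0=2318.5$~MeV and $M_1=2458.5$~MeV. Unless a row states otherwise, $\lambda\ge1$, $w\le0$, $\Delta=142.0$~MeV, and the bare masses are those of Ref.~\cite{Yang}. The last row lists the values fitted there at $L=4.57$~fm.}
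\label{tab:bounds}
\begin{ruledtabular}
\begin{tabular}{lcc}
Assumption & $Z_0$ & $Z_1$\\
\hline
Spin-symmetric interactions & 3.5 & 10.1\\
More channels, $\Delta=143.8$ MeV & 6.5 & 18.3\\
Any $m_0$, with $m_1-m_0\le106.1$ MeV & 5.6 & 10.1\\
Any $m_0$, with $m_1-m_0\le125$ MeV & 11.8 & 16.0\\
$\lambda\ge0.9$ & 6.7 & 14.7\\
$w\le5$ MeV & 11.3 & 31.0\\
$\lambda\ge0.9$ and $w\le5$ MeV & 19.9 & 40.7\\
\hline
Fit of Ref.~\cite{Yang} & 32.0 & 52.4\\
\end{tabular}
\end{ruledtabular}
\end{table}

The first inequality can also be inverted. Suppose that $Z_0=32\%$ is to be kept at the shifted masses by changing one ingredient alone. Then one of the following is necessary:
\begin{equation}
\lambda<0.81,\quad w>24~\text{MeV},\quad m_1-m_0>135~\text{MeV}.
\label{eq:needed}
\end{equation}
For comparison, Eq.~\eqref{eq:proj} shows that at this $Z_0$ the attraction $-\langle\chi|v_0|\chi\rangle$ nearly equals the mean $DK$ kinetic energy. If the latter is $250$~MeV, the required $w$ is about a tenth of the whole direct interaction. The third option approaches the chiral-doubling limit~\cite{BEH}, and it departs from the bare splitting of $106$~MeV in Ref.~\cite{Yang}.

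If none of the ingredients is changed, the scalar mass must move instead. Put $M_1=2459.5$~MeV and $M_0=2317.8~\text{MeV}+u$. For $Z_0\ge32\%$, Eq.~\eqref{eq:first} becomes
\begin{equation}
\tfrac{8}{17}(88.1-u)(35.6-u)\le52.5\,(0.3+u)
\end{equation}
in MeV units, which requires $u>14$~MeV. With spin-symmetric interactions, two thirds of the $21$~MeV excess is thus forced by a core of this size. No refit of the form factors or couplings can remove it while keeping the core.

The same inequalities explain the fitted probabilities. Consider the symmetric limit in which $\lambda=1$, $v_1=v_0$, $T_1=T_0+\Delta$ and the $j=3/2$ sector decouples. The two sectors can then be exchanged in Eqs.~\eqref{eq:first} and \eqref{eq:second}, which reverses the signs of $d=\delta$ and $A$. For $0<A<G_0$ and $0<\delta<G_1$, the bounds become two-sided:
\begin{align}
\frac{\delta}{A}\,\frac{G_0-A}{G_0+\delta}&\le R_0\le\frac{\delta}{A}\,\frac{a_1}{a_0},\nonumber\\
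\frac{\delta}{A}\,\frac{a_0}{a_1}&\le R_1\le\frac{\delta}{A}\,\frac{G_1+A}{G_1-\delta}.
\label{eq:two}
\end{align}

At $L=4.57$~fm and $m_\pi=150$~MeV, the two lowest scalar levels of Ref.~\cite{Bali} are $2344(4)$ and $2402(6)$~MeV, and the threshold is at $2374$~MeV. The axial levels are $2449(5)$ and $2513(8)$~MeV, with the threshold at $2493$~MeV. We keep the bare masses at their distances of $43.1$ and $7.8$~MeV from the isospin-averaged physical thresholds. In MeV, this gives $\delta=14$, $a_0=73.1$, $a_1=51.8$, $G_0=58$ and $G_1=64$. Equation~\eqref{eq:two} then yields
\begin{equation}
25\%\lesssim Z_0\lesssim32\%,\qquad 48\%\lesssim Z_1\lesssim53\% .
\end{equation}
Four energies thus reproduce the outcome of the full fit. The closeness of the agreement is partly accidental, because the $7$~MeV error of $\delta$ moves these windows by about twenty percentage points. The point is that, in this limit, the large cores reflect the extra binding of the axial state on this lattice. The measured masses show no such extra binding.

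Our limits concern the Hamiltonians of Eq.~\eqref{eq:H} and are not theorems about QCD. The core probability is not an observable and depends on the regulator~\cite{Abell}. A unitary transformation of one sector can change it without changing any energy, so some relation between the sectors must be assumed. We have not computed $\lambda$ and $w$ from the wave functions of Ref.~\cite{Yang}. Table~\ref{tab:bounds} and Eq.~\eqref{eq:needed} show how large their deviations must be to matter. Finally, Eq.~\eqref{eq:main} gives no limit if $A\le0$, as happens for one of the two sets of bare masses in Ref.~\cite{Albaladejo}.

In summary, we have shown that the hyperfine splitting controls the core content of the $D^*_{s0}(2317)$ and $D_{s1}(2460)$ in the coupled-channel framework. The resulting bounds are optimal and independent of the shape of the interactions. For the bare masses of Ref.~\cite{Yang} and spin-symmetric interactions, the physical states are at least $96\%$ and $89\%$ molecular. The earlier probabilities remain excluded at the measured masses even if the axial vertex is $10\%$ weaker and the axial potential is $5$~MeV less attractive.

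In addition, a core that leaves the bound state must reappear in the continuum. The spectral distribution of a single core has mean $m_0$, so its weight above an energy $E$ is at most $a_0/(E-M_0)$. In the setting of Eq.~\eqref{eq:numbers}, more than half of the core lies between the $DK$ threshold and $2.55$~GeV. We have not tested this against the lattice phase shifts. If they exclude it, the spin symmetry must be broken or the bare masses must change. A heavier core with the same splitting is covered by the third row of Table~\ref{tab:bounds}.

Finally, the argument applies to other pairs of Hamiltonians. Since Eq.~\eqref{eq:kin} holds for any increase of the meson masses, two pion masses can replace the two spins. This makes the quark-mass test suggested in Ref.~\cite{Yang} quantitative, once the change of the interactions is bounded. In the bottom sector, Eq.~\eqref{eq:first} gives $M_1-M_0\le\Delta$ for spin-symmetric interactions if the bare splitting does not exceed $\Delta$. If the LHCb candidate at $5698.9$~MeV (see Ref.~\cite{Update}) is the scalar state, the $B^{(*)}K$ channels then place its partner at or below $5744(2)$~MeV. Its distance from this limit would bound the $b\bar s$ cores.

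\onecolumngrid
\section*{Supplemental Material}

\subsection{The optimality of the bounds}

We work in infinite volume with $A>0$ and $0<d<G_1$. The bare masses lie above their thresholds, as in Ref.~\cite{Yang}, so that $a_J\ge G_J$. We keep one core in each sector and let the $j=3/2$ sector decouple. The $S$-wave spaces are identified by the spin recoupling.

Choose orthonormal two-meson states $\chi_1,\chi_2$ of bounded momentum, and let $\Pi$ project on their orthogonal complement in the two-meson space. For $0<x<y$, define the interactions by
\begin{align}
T_J+v_J&=\Pi T_J\Pi+(M_J+x+Jd)|\chi_1\rangle\langle\chi_1|+(M_J+y+Jd)|\chi_2\rangle\langle\chi_2|,\\
g_J&=\lambda^J\sum_{i=1,2}\gamma_i\left(|\chi_i\rangle\langle b|+|b\rangle\langle\chi_i|\right).
\end{align}
They are bounded, of finite rank and independent of energy, and they realize the prescribed $d$ and $\lambda$. The range of $\Pi$ decouples and has no spectrum below threshold. In the remaining $3\times3$ blocks, $M_J$ is the lowest eigenvalue exactly when
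\begin{equation}
\frac{\gamma_1^2}{x}+\frac{\gamma_2^2}{y}=a_0,\qquad
\lambda^2\left(\frac{\gamma_1^2}{x+d}+\frac{\gamma_2^2}{y+d}\right)=a_1 .
\label{eq:cond}
\end{equation}
The eigenvectors give
\begin{equation}
\frac1{R_0}=\frac{\gamma_1^2}{x^2}+\frac{\gamma_2^2}{y^2},\qquad
\frac1{R_1}=\lambda^2\left(\frac{\gamma_1^2}{(x+d)^2}+\frac{\gamma_2^2}{(y+d)^2}\right).
\end{equation}

First take $\gamma_2=0$, $x=a_1d/A$, $\gamma_1^2=a_0x$ and $y$ large. Equation~\eqref{eq:cond} holds, and
\begin{equation}
R_0=\frac dA\,\frac{a_1}{a_0},\qquad R_1=\lambda^2\,\frac dA\,\frac{a_0}{a_1}.
\end{equation}
The other levels lie above $m_J$, so there is no additional bound state. This attains the upper bound on $R_0$ and, in the symmetric limit, the lower bound on $R_1$.

Next fix $x<a_1d/A$ and let $y\to\infty$. The linear system \eqref{eq:cond} has a positive solution for large $y$, with
\begin{equation}
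\lambda^2\gamma_1^2\to\frac{A\,x(x+d)}{d},\qquad
\frac{\lambda^2\gamma_2^2}{y}\to\frac{a_1d-Ax}{d}.
\end{equation}
The state $\chi_2$ then only lowers the effective bare masses, and each block reduces to a $2\times2$ matrix with lowest eigenvalue $M_J$. Its trace gives the distance $G_J'$ to the second level. We obtain
\begin{equation}
R_0\to\frac{\lambda^2d}{A}\,\frac{x}{x+d},\quad
R_1\to\frac dA\,\frac{x+d}{x},\quad
G_0'\to x+\frac{A(x+d)}{\lambda^2d},\quad
G_1'\to x+d+\frac{Ax}{d}.
\end{equation}

Let $x$ decrease to $d(G_1-d)/(A+d)$, which is allowed because $a_1\ge G_1$. Then $G_1'$ tends to $G_1$ from above, and $R_1$ tends to its upper bound in Eq.~\eqref{eq:main}. For the inputs of Eq.~\eqref{eq:numbers}, $G_0'\to G_1+A-d=73.9$~MeV, so no second scalar bound state appears. In the symmetric limit, letting $x$ decrease to $\delta(G_0-A)/(A+\delta)$ gives $G_0'\to G_0$ and the lower bound on $R_0$. Each bound is therefore the best possible in terms of the quantities that enter it.

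Nothing is lost by dropping $\kappa$. Set $d=\delta$ and let $\hat\kappa=\Delta-(T_1-T_0)$. The construction gives $v_1-v_0=\hat\kappa-\Pi\hat\kappa\Pi$, whose norm is at most $2\|\hat\kappa(1-\Pi)\|$. This norm and $\kappa$ both tend to zero when $\chi_1$ and $\chi_2$ are concentrated at low momenta in the channel with the largest splitting.

\subsection{The dependence on the channel space}

Consider any set of channels made of a ground-state charmed doublet and a light meson, in any partial wave. The set must be closed under rotations of the charm spin. A $0^+$ state couples this spin to light degrees of freedom with $j=1/2$, and $\tilde\chi$ is obtained by recoupling the same light state to $J=1$. The states $\chi$ and $\tilde\chi$ have identical distributions of flavor and $|\vec k|$.

In each channel, the free energy is
\begin{equation}
T=\omega_{\rm light}+\omega_P+(\omega_V-\omega_P)\,\Pi_V ,
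\end{equation}
where $P$ and $V$ are the pseudoscalar and vector members of the doublet, and $\Pi_V$ projects on the latter. The first two terms have equal expectation values in $\chi$ and $\tilde\chi$. By Eq.~\eqref{eq:kin}, the last term lies between $0$ and $\Delta$. Hence $\kappa\ge0$, where $\Delta$ is now the largest doublet splitting, $m_{D_s^*}-m_{D_s}=143.8$~MeV~\cite{PDG}. The rest of the proof is unchanged.

Keeping $D_s\eta$ without $D_s^*\eta$, as in Ref.~\cite{Update}, is itself a violation of spin symmetry. Our bounds apply once the partner channel is restored.

\subsection{The dependence on the vertex shape}

The two vertices need not be proportional. For a single core with $Z_0>0$, let $e$ be the difference between the $S$-wave parts of $g_1\tilde b$ and $g_0b$, compared through the spin recoupling. On the two-meson space, the operator $h=T_0+v_0-M_0$ obeys $h\ge G_0Z_0>0$. The quantity $\Sigma_e=\langle e|h^{-1}|e\rangle$ is the size of the self-energy that $e$ alone would produce. The Cauchy--Schwarz inequality and Eq.~\eqref{eq:proj} give $|\langle e|\chi\rangle|^2\le\Sigma_e\,a_0t^2$, and therefore
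\begin{equation}
\lambda\ge1-\sqrt{\Sigma_e/a_0}\,.
\end{equation}
Similarly, an operator inequality $v_1\le v_0+\bar w$ in the $S$ wave implies $w\le\bar w$. The assumptions of Table~\ref{tab:bounds} can thus be checked without knowing the eigenvectors.

\end{document}
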